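\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\sV}{\mathscr V}
\newcommand{\sW}{\mathscr W}
\newcommand{\T}{\mathrm T}
\newcommand{\R}{\mathrm R}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\CL}{CC^{\log}}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\dl}{d\log}
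\newcommand{\ot}{\otimes}
\newcommand{\ti}{\times}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\rsw}{rsw}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{Refined Swan conductors and a conductor formula for each slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the slopes and the refined Swan conductors of the direct image of a clean sheaf, with their multiplicities, as intersection products on the logarithmic cotangent bundle. The base may have any dimension. The formula holds outside an explicit set of resonant slopes, and an example shows that this restriction cannot be removed. We also prove Hu's conductor formula in any rank, in the presence of a horizontal boundary, as an equality of integers.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Hu's conductor formula (\cite{Hu1} 1.3) gives the Swan conductor of the cohomology of an isoclinic and clean sheaf on a variety fibered over a curve. It requires that the boundary be vertical or that the sheaf have rank $1$. The Swan conductor is the sum of the slopes. In this article, we determine the slopes themselves, and the characters by which the graded pieces of the ramification filtration act. We also remove the above requirement from Hu's formula.

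\subsection{}\label{setting}
Let $k$ be an algebraically closed field of characteristic $p>0$ and $\Lambda$ a finite field of characteristic $\ell\neq p$. Let $f:X\to Y$ be a proper surjective morphism of smooth connected $k$-schemes of dimensions $d$ and $d'$. Let $E\subset Y$ be a smooth connected divisor with equation $t$ and generic point $\xi$. Let $D=\bigcup_{i\in I}D_i$ be a divisor with simple normal crossings on $X$ containing the support of
\[
Q=f^*E=\sum_{i\in I}m_iD_i .
\]
We denote by $j:U=X-D\to X$ the injection. For a lisse sheaf $\sF$ of $\Lambda$-modules on $U$, we study the ramification at $\xi$ of
\[
\sV^q=\R^qf_*(j_!\sF),
\]
whose geometric generic stalk is $\mathrm H^q_c(U_{\bar\eta},\sF)$. We may shrink $Y$ around $\xi$, so we assume that the $\sV^q$ are lisse on $Y-E$. If $d'>1$, the residue field of $\xi$ is imperfect.

We write $\T_X=\T^*X(\log D)$ and $\T_Y=\T^*Y(\log E)$. The diagram
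\[
\T_X\xleftarrow{\ df\ }X\ti_Y\T_Y\xrightarrow{\ \mathrm{pr}\ }\T_Y
\]
defines a push-forward $f_!=\mathrm{pr}_*\circ df^!$ of cycle classes with supports.

\subsection{}\label{sigma}
Let $M_i$ be the Galois representation given by $\sF$ at the generic point of $D_i$. Its part of logarithmic slope $\rho>0$ is the sum of its components $M^{(\rho)}_{i,\chi}$, indexed by the characters $\chi$ of the $\rho$-th graded piece of the ramification filtration. Each $\chi$ is determined by its refined Swan conductor $\rsw(\chi)$, the leading term of a logarithmic form with a pole of order $\rho$ (\cite{AS} 1.10).

Let $r>0$ be a rational number. If $\rho=rm_i$, then $t^r\rsw(\chi)$ is a geometric point of $\T_X$ above the generic point of $D_i$. Let $\langle t^r\rsw(\chi)\rangle$ be the cycle of its closure divided by its degree over $D_i$, averaged over the choices of the root $t^r$. We define a $(d-1)$-cycle on $\T_X\ti_XQ$ by
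\begin{equation}\label{defsigma}
\Sigma_r(\sF)=\sum_{m_i>0}\ \sum_\chi\ m_i\cdot\dim M^{(rm_i)}_{i,\chi}\cdot\langle t^r\rsw(\chi)\rangle .
\end{equation}
The same definition for the identity of $Y$ gives $\Sigma_r(\sV^q)$, which we regard as a zero-cycle on the fiber $\T_{Y,\xi}$. Its degree is the multiplicity of the slope $r$ in $\sV^q$. To know this zero-cycle is to know the part of slope $r$ of $\sV^q$ as a representation of the $r$-th graded piece.

\subsection{}\label{resonance}
Assume that $\sF$ is clean along $D$ (\cite{AS} 1.11). Let $\CL(\sF)$ be its characteristic cycle on $\T_X$ in the sense of Abbes and Saito and $L(\sF)$ the support of this cycle (cf.~\ref{clean}).

On an \'etale neighborhood of a geometric point $x$ of $f^{-1}(\xi)$, the sheaf $\sF$ is a direct sum of non-zero isoclinic and clean sheaves. Let $\sF'$ be one of them and $\sum r_iD_i$ its conductor. Let $\rho^-$ and $\rho^+$ be the least and the greatest of the ratios $r_i/m_i\in[0,\infty]$, for the components $D_i$ through $x$ with $(r_i,m_i)\ne(0,0)$. We call $(x,\sF')$ {\it critical} if $df_x$ maps a non-zero vector into $L(\sF')$. We call $r>0$ {\it resonant} if, for some critical pair, one of the following holds:
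\begin{itemize}
\item[(a)] $df_x$ is not injective and $r\geqslant\rho^-$;
\item[(b)] $\rho^-<\rho^+$ and $\rho^-\leqslant r\leqslant\rho^+$.
\end{itemize}
The resonant numbers form a finite union of intervals. There are none if $f$ is log smooth and the conductor is proportional to $Q$ at each critical pair, for instance if $f$ is smooth and $D=Q$.

\begin{theorem}\label{main}
Assume that $\sF$ is clean along $D$, and let $r>0$ be a rational number which is not resonant. Let $Z_r$ be the set of points $(x,\zeta)$ of $X\ti_Y\T_{Y,\xi}$ such that $\zeta\ne0$ and $df_x(\zeta)$ lies in the support of $\Sigma_r(\sF)$. Then $Z_r$ is proper over $\xi$, and:
\begin{itemize}
\item[(i)] We have the following equality of zero-cycles on $\T_{Y,\xi}-\{0\}$:
\begin{equation}\label{mainformula}
\sum_q(-1)^q\,\Sigma_r(\sV^q)=(-1)^{d-d'}f_!\,\Sigma_r(\sF).
\end{equation}
\item[(ii)] For each $q$, the cycle $\Sigma_r(\sV^q)$ is supported on the image of $Z_r$.
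\item[(iii)] If the fiber of $Z_r$ above a point $\zeta$ is finite, then $\zeta$ does not occur in $\Sigma_r(\sV^q)$ for $q\neq d-d'$.
\end{itemize}
\end{theorem}

The sheaf is not assumed to be isoclinic, and it may be wildly ramified along the horizontal part of $D$. In fact, cleanliness is needed only where the ramification is not bounded by $rQ+$ (\ref{general}, \ref{top}). When there is no resonance, the theorem gives all the positive slopes of the virtual representation $\sum(-1)^q\sV^q$, and in particular its Swan conductor. Over a curve, the Swan conductor can be computed whether or not there is resonance.

\begin{theorem}\label{total}
Assume that $d'=1$, that $\sF$ is isoclinic and clean along $D$, and that $df^{-1}(L(\sF))$ is the zero section above $Y-E$. Then we have the equality of integers
\begin{equation}\label{totalformula}
\sum_q(-1)^q\sw_\xi(\sV^q)=-\deg\big(\CL(\sF)\cap[\dl t]\big),
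\end{equation}
where the intersection with the section $\dl t$ of $\T_X$ is taken above $\xi$.
\end{theorem}

This contains the formula of (\cite{Hu1} 1.3), without the hypothesis ``$S=D$ or $\rk\sF=1$'' (cf.~\ref{hu}).

\subsection{}
One would like the refined Swan conductors of a clean sheaf to determine the slopes of its cohomology for all $r$, at least when $f$ is log smooth. This is false in every characteristic, already for sheaves of rank $1$ on a relative curve (\ref{example}). In the situation of \ref{total}, they still determine the number and the sum of the slopes lying in each interval of resonance (\ref{interval}).

\subsection{}
The proof has two steps. We first compare $\CL(\sF)$ with Saito's characteristic cycle $CC(j_!\sF)$ on $\T^*X$ (\ref{comparison}). For this we use a wild covering of very small slope, which turns logarithmic forms into regular forms, and a deformation which makes the residues of the refined Swan conductors non-zero. We then twist $\sF$ by a two-parameter family of sheaves of slope $r$ coming from $Y$. The characteristic cycle of the twisted sheaf is conical, but it remembers the non-conical cycle $\Sigma_r(\sF)$. Formula \eqref{mainformula} thus follows from the push-forward formula for $CC$. We use the latter in the generality of Abe's preprint \cite{Abe}.

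\subsection{}
Hu's formula extends a result of Tsushima in rank $1$ (cf.~\cite{Hu1}). Kato and Saito computed the conductor by the Swan class \cite{KS}. Saito computed it by $CC$ for every constructible complex and a projective morphism to a curve \cite{Sa4}; see \cite{Abe} and \cite{BXY} for proper morphisms. Over a curve, these formulas give the sum of the slopes.

For individual slopes, Leal conjectured the upper bound $\max r_i$ on a semi-stable pair, and proved it for sheaves of rank $1$ on relative curves \cite{Le}. In the geometric case, the bound was proved by Hu and Teyssier for smooth morphisms \cite{HT} and by Hu in general \cite{Hu2}. The idea of twisting by a sheaf of prescribed slope on the base comes from these works. Theorem \ref{main} gives exact multiplicities. It is an analogue, in any dimension, of the stationary phase principle for the local Fourier transform (\cite{La2}, \cite{ASF}). For sheaves of rank $1$, the comparison of the two characteristic cycles is due to Yatagawa, on surfaces \cite{Ya1} and in codimension $2$ \cite{Ya2}.

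\subsection{}
We collect the properties of $CC$ that we need in \S3. In \S4, we put the ramification theory of Abbes and Saito in a form suited to tensor products and pull-backs. The comparison theorem is proved in \S5 and the two conductor formulas in \S6. Resonant slopes are studied in \S7.

\section{Notation}

\subsection{}
All $k$-schemes are separated and of finite type, and geometric points have algebraically closed residue fields. Cycles and Chow groups have rational coefficients. We enlarge $\Lambda$ when needed, fix a non-trivial character $\psi:\mathbb F_p\to\Lambda^\ti$, and denote by $\sL_\psi(g)$ the Artin--Schreier sheaf of a function $g$. The letter $j$ always denotes the injection of the complement of the boundary.

\subsection{}
For a proper morphism $h$ of smooth schemes, we define $h_!$ on cotangent bundles, logarithmic or not, as in \ref{setting}. For a closed subset $C$, we put $h_\circ C=\mathrm{pr}(dh^{-1}C)$. We denote by $\tau:\T^*X\to\T_X$ the canonical map. At a point $x$, its kernel is spanned by the conormal lines of the components of $D$ through $x$. Its image is the space of forms whose residues along these components vanish. Since $\tau$ commutes with $df$, the functoriality of Gysin maps (\cite{Fu} Ch.~6) gives
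\begin{equation}\label{commute}
f_!\tau^!=\tau^!f_!,\qquad f_\circ\tau^{-1}=\tau^{-1}f_\circ .
\end{equation}

\subsection{}
Let $A$ and $B$ be cycles on a vector bundle $N$ over a smooth scheme $X$. We denote by $A*B$ the push-forward, by the addition, of their refined product on $N\ti_XN$, when the addition is finite on its support. Let $\phi:N\to N'$ be a map of vector bundles of the same rank, which is finite on the support of $A$ and whose kernel has dimension $\dim X$. Then
\begin{equation}\label{convolution}
\phi^!\phi_*A=A*[\ker\phi].
\end{equation}
Indeed, the left side is the second projection of the class cut out on $A\ti_XN$ by the equation $\phi(v_2)=\phi(v_1)$, and it suffices to substitute $v_2=v_1+v$.

\section{Preliminaries on characteristic cycles}

\subsection{}\label{facts}
Let $X$ be a smooth $k$-scheme of dimension $d$ and $\sK$ an object of $D^b_c(X,\Lambda)$. We use the following results.
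\begin{itemize}
\item[(1)] The singular support $SS(\sK)\subset\T^*X$ is closed, conical and of pure dimension $d$. It is the union of the singular supports of the perverse constituents of $\sK$. Let $C$ be a closed conical subset containing the zero section. If every function on an open subset of $X$ whose differential avoids $C$ is locally acyclic relatively to $\sK$, then $SS(\sK)\subset C$ (\cite{Be} 1.3--1.5).
\item[(2)] The cycle $CC(\sK)$ is additive in $\sK$ and \'etale local on $X$. If $\sK$ is perverse, it is effective with support $SS(\sK)$. In this case, suppose that a function $g$ has at most an isolated characteristic point at $x$. By the Milnor formula, its vanishing cycles at $x$ are zero if and only if $dg(x)\notin SS(\sK)$ (\cite{Sa3} 5.9, 5.14).
\item[(3)] A morphism $h:X'\to X$ from a smooth scheme is {\it transversal} if $dh$ kills no non-zero vector of $SS(\sK)$. In this case, $SS(h^*\sK)$ is contained in $h^\circ SS(\sK)=dh(X'\ti_XSS(\sK))$. If moreover $X'\ti_XSS(\sK)$ has dimension $\dim X'$, then (\cite{Sa3} 7.6)
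\begin{equation}\label{pull}
CC(h^*\sK)=(-1)^{\dim X'-d}\,dh_*h^!CC(\sK).
\end{equation}
For a closed immersion of codimension $c$, this reads $CC(h_*h^*\sK)=(-1)^cCC(\sK)*[\T^*_{X'}X]$.
\item[(4)] Let $\sK=j_!\sF$, where $\sF$ is lisse outside a divisor and has a single non-logarithmic slope $n>1$ at a generic point of it. Near this point, $(-1)^dCC(\sK)$ is the sum of $\rk\sF$ times the zero section and of $n$ times the lines spanned by the $\rk\sF$ characteristic forms, counted at the geometric generic point (\cite{Sa3} 7.14).
\item[(5)] Suppose that $\sK$ is extended by zero from an open subset. Tensoring it there with a lisse sheaf of rank $n$, whose monodromy has order prime to $p$, multiplies $CC(\sK)$ by $n$ (\cite{SY} 0.1).
\item[(6)] If $h:X\to Y$ is proper and $Y$ is smooth, then $SS(\R h_*\sK)\subset h_\circ SS(\sK)$ \cite{Be}, and
\[
CC(\R h_*\sK)=h_!CC(\sK)\quad\text{in }\CH_{\dim Y}(h_\circ SS(\sK))
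\]
(\cite{Abe}, first theorem of the introduction, extending \cite{Sa4}).
\end{itemize}

\begin{lemma}\label{restriction}
Let $N\geqslant2$ be an integer prime to $p$. Let $X'$ be an open neighborhood of the zero section $i:X\to X'$ in a direct sum of line bundles which are $N$-th powers. If $i$ is transversal for an object $\sK$ of $D^b_c(X',\Lambda)$, then \eqref{pull} holds for $i$ in $\CH_d(i^\circ SS(\sK))$, with no condition on dimensions.
\end{lemma}

\begin{proof}
Transversality is an open condition, so by induction we may assume that there is one line bundle. Let $h$ be the covering of $X'$ induced by the $N$-th power map. It is finite, flat and transversal. The cycle $[\ker dh]$ is the zero section plus $N-1$ times the conormal bundle of $X$. By \ref{facts}(3), (6) and \eqref{convolution},
\[
CC(h_*h^*\sK)=N\cdot CC(\sK)+(N-1)\,CC(\sK)*[\T^*_XX']
\]
in $\CH_{d+1}(SS(\sK)\cup C)$, where $C=di^{-1}(i^\circ SS(\sK))$. By \ref{facts}(5), the left side is $N\cdot CC(\sK)-(N-1)\,CC(i_*i^*\sK)$. Every subvariety of dimension $d+2$ of $SS(\sK)\cup C$ lies in $C$. Hence $CC(i_*i^*\sK)=-CC(\sK)*[\T^*_XX']$ holds in $\CH_{d+1}(C)$. We conclude since $C$ is an affine line bundle over $i^\circ SS(\sK)$.
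\end{proof}

\section{Ramification of $\ell$-adic sheaves}

\subsection{}
Let $X$ be a smooth $k$-scheme, $B$ a divisor with simple normal crossings and $R$ an effective Cartier divisor. Let $P$ be the dilatation of thickening $R$, along the diagonal $\delta$, of the framed self-product of $X$ along $B$ (cf.~\cite{AS} 1.3). Choose an equation $h$ of $R$ and \'etale coordinates $x_i$, some of which define the components of $B$. Then $P$ has relative coordinates $\theta_i$ over $X$, defined by
\[
x_i'=x_i(1+h\theta_i)\ \text{ for the components of $B$},\qquad x'_i=x_i+h\theta_i\ \text{ otherwise}.
\]
The fiber $P_x$ at a geometric point $x$ of $R$ is the vector space dual to the fiber of $\Omega^1_X(\log B)(R)$. For $x\notin R$, we let $P_x$ denote the zero vector space $\{\delta(x)\}$.

Let $\sF$ be a lisse sheaf on a dense open subset $U$, and let $\sH$ be the direct image of $\mathscr Hom(\mathrm{pr}_2^*\sF,\mathrm{pr}_1^*\sF)$ on $P$. Since $P$ is normal, $\sH$ does not change when $U$ is shrunk, and its specialization maps are injective. Its stalk at $\delta(x)$ embeds in the algebra of endomorphisms of $\sF$ on $X_{(x)}\ti_XU$.

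\begin{definition}
We say that $\sF$ {\it has a spectrum} at $x$ relatively to $(B,R)$ if there are
\begin{itemize}
\item[(i)] orthogonal idempotent endomorphisms $e_\omega$ with sum $1$, indexed by finitely many linear forms $\omega$ on $P_x$, and
\item[(ii)] morphisms $\sL_\psi(\omega)\to\sH|_{P_x}$ sending $1$ to $e_\omega$ at the origin.
\end{itemize}
The {\it spectrum} is then the multiset in which $\omega$ has multiplicity $\rk e_\omega$.
\end{definition}

The image of $\bigoplus\sL_\psi(\omega)$ in $\sH|_{P_x}$ is lisse, by the injectivity of the specialization maps. The $e_\omega$ are the isotypic components of $1$ for the action of $\pi_1(P_x,0)$. Hence they are unique.

\begin{lemma}\label{functorial}
{\rm(i)} If $\sF_1$ and $\sF_2$ have spectra $\{\omega_1\}$ and $\{\omega_2\}$ at $x$, then $\sF_1\ot\sF_2$ has the spectrum $\{\omega_1+\omega_2\}$.

{\rm(ii)} Let $(X',B',R')$ be another triple, $g:X'\to X$ a morphism such that $g^{-1}(U)$ is dense, and $x'$ a point above $x$. Assume that $g\ti g$ lifts, near $P'_{x'}$, to a map $P'\to P$ which preserves the diagonals and induces a linear map $P'_{x'}\to P_x$. If $\sF$ has a spectrum at $x$, then its image by the transposed map is the spectrum of $g^*\sF$ at $x'$.
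\end{lemma}

\begin{proof}
Compose with the canonical maps $\sH_1\ot\sH_2\to\sH$ and $\sH|_{P'}\to\sH'$, and add the idempotents which receive the same index.
\end{proof}

Part (ii) applies when $g^{-1}(B)\subset B'$ and $R'\geqslant g^*R$, and the transposed map is then induced by $dg$. In particular, the spectrum is zero along the support of $R'-g^*R$.

\subsection{}\label{generic}
Let $x$ lie above the generic point of a component of $R$ of multiplicity $n$. If this component belongs to $B$, then $\sF$ has a spectrum at $x$ if and only if its logarithmic slopes there are $\leqslant n$. The spectrum then consists of the refined Swan conductors of the part of slope $n$, completed by zeros (\cite{Sa1} \S1, \cite{AS} \S\S6 and 8). If the component does not belong to $B$ and $n\geqslant2$, the same holds with the non-logarithmic slopes and the characteristic forms (\cite{Sa2} \S2). These statements express the definition of the two invariants through the surjection of $\pi_1(P_x,0)$ onto the graded piece. The sign conventions play no role in this article.

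\subsection{}\label{bounded}
Take $B=D$ and $U=X-D$, and let $R$ be supported in $D$. The ramification of $\sF$ is bounded by $R+$ if $1\in\sH_{\delta(x)}$ for all $x$ (\cite{AS} 1.7). In this case $\sH|_{P_x}$ is additive (\cite{AS} 1.9), so it is a direct sum of sheaves $\sL_\psi(\omega)$.

The composition of endomorphisms extends to a map from $\sH|_{P_x}\boxtimes\sH|_{P_x}$ to the pull-back of $\sH|_{P_x}$ by the addition (\cite{Hu1}, proof of 6.11). Hence the isotypic components of $\sH_{\delta(x)}$ are ideals, and distinct ones have product zero. It follows that $\sF$ has a spectrum at $x$, whose underlying set is the Fourier dual support. We use two theorems of Abbes and Saito.
\begin{itemize}
\item[(a)] The spectra form a closed subset of the bundle $\Omega^1_X(\log D)(R)|_R$ which is finite over $R$ (\cite{AS} 1.9, 8.17).
\item[(b)] Suppose that the monodromy group of $\sF$ has a normal $p$-Sylow subgroup. If the ramification is bounded by $R+$ at the generic points of $D$, then it is so everywhere (\cite{AS} 1.5). Here $R$ may be rational.
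\end{itemize}

\begin{lemma}\label{specialization}
Assume that the ramification of $\sF$ is bounded by $R+$. If $x'\in R$ specializes to $x$, then the spectrum at $x'$ specializes to the spectrum at $x$, as a multiset.
\end{lemma}

\begin{proof}
The idempotents $e_\omega$ decompose $\sF$ on an \'etale neighborhood of $x$. So we may assume that the spectrum at $x$ is supported at one point, and we apply \ref{bounded}(a).
\end{proof}

\subsection{}\label{rational}
Let now $R=\sum r_iD_i$ be an effective rational divisor, and choose $N\geqslant 1$ such that $NR$ is integral. Locally, let $X_N\to X$ be defined by $x_i=u_iw_i^N$, with $u_i$ invertible, where the $x_i$ are equations of the components of $R$. This morphism is faithfully flat and log smooth, and $R$ becomes integral on $X_N$. Boundedness by $R+$ can be tested on $X_N$ (\cite{AS} 1.4), and we define the spectra there.

Refined Swan conductors commute with log smooth base change (\cite{Sa1} \S1). So, by \ref{generic} and \ref{specialization}, the elements of the spectra have the form $x^{-R}\omega$, where $\omega\in\T_X$ and $x^R=\prod x_i^{r_i}$. A morphism $g$ with $g^{-1}(D)\subset D'$ and $R'\geqslant g^*R$ lifts locally to $X'_N\to X_N$. Therefore \ref{functorial} for such morphisms, \ref{bounded} and \ref{specialization} remain valid for rational divisors.

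\subsection{}\label{clean}
A sheaf is isoclinic and clean with conductor $R$ if and only if its ramification is bounded by $R+$ and its spectra at the points of $R$ do not contain $0$. By \ref{bounded}(a), the last condition is open. A sheaf $\sF$ is clean if it is \'etale locally a direct sum of such sheaves, which we call its {\it local summands}. With the signs of \cite{Hu1}, we put
\[
\CL(\sF)=(-1)^d\Big(\rk\sF\cdot[0]+\sum_{i,\,\rho>0,\,\chi}\rho\cdot\dim M^{(\rho)}_{i,\chi}\cdot\langle L_\chi\rangle\Big).
\]
Here $[0]$ is the zero section, and $\langle L_\chi\rangle$ is the closure of the line spanned by $\rsw(\chi)$, divided by the degree of the field of definition of this line. By \ref{specialization}, the fiber of $L(\sF)$ at $x$ is the union of the lines spanned by the spectra of the local summands at $x$, and of $0$. Hence $\dim\tau^{-1}L(\sF)\leqslant d+1$. This dimension is $\leqslant d$ if and only if, at each generic point of each stratum of $D$, each of these lines has a non-zero residue.

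\subsection{}\label{special}
We call a lisse sheaf on $\Gm=\operatorname{Spec}k[w^{\pm1}]$ {\it special} if it is tame at $\infty$ and its monodromy group has a normal $p$-Sylow subgroup. By the theorem of Katz and Gabber (\cite{Ka} 1.4.1), every representation of the inertia group at $0$ extends to a special sheaf.

Every positive rational number $r=a/b$, written in lowest terms, is a slope of such a representation. If $p\mid b$, use the pull-back of a Kloosterman representation of rank $b$ by the $a$-th power. Otherwise, a tame induction reduces us to $b=1$. For $a>1$, we then induce a character of conductor $1+p(a-1)$ from an Artin--Schreier extension of conductor $1$.

We fix a special sheaf $\sW_r$ which is irreducible of slope $r$ at $0$. Its central characters form one orbit under inertia. After rescaling $w$, its spectrum therefore consists of the forms $\mu\, w^{-r}\dl w$, for $\mu\in\mu_b(k)$, all with the same multiplicity.

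\begin{lemma}\label{family}
Let $\sW$ be a special sheaf with slopes $\leqslant r$ at $0$, and let $N$ be an integer prime to $p$ which kills its monodromy at $\infty$. Let $m$ be an effective divisor supported in $D$, with equation $x^m$. Then the pull-back of $\sW$ by $x^m/\lambda^N$ extends to a lisse sheaf on $U\ti\A^1_\lambda$. Its ramification along $D\ti\A^1$ is bounded by $rm+$, and its restriction to $\lambda=0$ has monodromy of order prime to $p$.

If $\sW=\sW_r$ and $Nr>1$, its spectrum consists of the values of
\[
\lambda^{Nr}x^{-rm}(\dl x^m-N\dl\lambda),
\]
and it is zero for $\lambda=0$.
\end{lemma}

\begin{proof}
On the Kummer covering $x^m=y^N$ of $U$, the sheaf is the pull-back by $\lambda/y$ of a lisse sheaf on $\A^1$. This gives the extension and the assertion on its restriction to $\lambda=0$. The other assertions hold for $\lambda\ne0$ by \ref{functorial}. They extend to $\lambda=0$ by \ref{bounded}(b) and \ref{specialization}.
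\end{proof}

\section{Clean sheaves and characteristic cycles}

\begin{theorem}\label{comparison}
Let $X$ be a smooth $k$-scheme of dimension $d$ and $D$ a divisor with simple normal crossings. Let $\sF$ be a lisse sheaf on $X-D$ which is clean along $D$, and put $L=L(\sF)$.
\begin{itemize}
\item[(i)] We have $SS(j_!\sF)\subset\tau^{-1}L$.
\item[(ii)] If $\dim\tau^{-1}L\leqslant d$, we have the equality of cycles
\begin{equation}\label{cc}
CC(j_!\sF)=\tau^!\CL(\sF).
\end{equation}
\item[(iii)] Let $R_0$ be an effective rational divisor supported in $D$, such that every local summand of $\sF$ has conductor $\geqslant R_0$. Let $L^>=L^>(\sF)$ be the union of the components $\langle L_\chi\rangle$ whose slope exceeds the corresponding coefficient of $R_0$. Then \eqref{cc} holds in $\CH_d(\tau^{-1}(L-L^>))$.
\end{itemize}
In particular, if $\sF$ is isoclinic, then \eqref{cc} holds in $\CH_d(\tau^{-1}L)$.
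\end{theorem}

Parts (i) and (ii) are proved in \ref{proofi} and \ref{proofii}, and part (iii) in \ref{proofiii}.

\subsection{}\label{reduction}
Assertions (i) and (ii) are \'etale local. So we may assume that $\sF$ is isoclinic with conductor $R=\sum r_iD_i$, and that the equations $x_i$ of the $D_i$ belong to a system of \'etale coordinates. Let $D_{\rm w}$ be the support of $R$ and $D_{\rm t}$ the union of the other components.

Let $g:X'\to X$ be obtained by extracting roots of the $x_i$ of an order prime to $p$. Then $\T_{X'}=g^*\T_X$ and $\CL(g^*\sF)=g^*\CL(\sF)$, and the hypothesis of (ii) is preserved. The perverse sheaf $j_!\sF[d]$ is a subobject of $g_*j_!g^*\sF[d]$. By \ref{facts}(5), we have $CC(g_*j_!g^*\sF)=\deg g\cdot CC(j_!\sF)$. In view of \ref{facts}(6), it suffices to treat $g^*\sF$.

By Abhyankar's lemma and the purity of the branch locus, we may thus assume that $r_i\in\mathbb Z[1/p]$ and that $\sF$ extends to a lisse sheaf $\overline\sF$ on $X-D_{\rm w}$. Let $N$ be a power of $p$ such that $NR$ is integral, and put $q=p^2N$. We define a finite flat covering $\pi:Z\to X$ by the equations
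\[
y_i^q=x_i(1+y_i)\qquad(D_i\subset D_{\rm w}).
\]
The scheme $Z$ is smooth, the $1+y_i$ are invertible, and $\dl x_i=-dy_i/(1+y_i)$. Hence $\pi$ is \'etale outside $D_{\rm w}$, and $d\pi$ gives an isomorphism
\begin{equation}\label{identify}
\pi^*\T_X\simeq\T^*Z(\log D_{\rm t}),
\end{equation}
where we still write $D_{\rm t}$ for its inverse image. Let $\sigma:\T^*Z\to\pi^*\T_X$ be the resulting map, so that $\sigma\circ d\pi=\pi^*\tau$. The divisor $R_Z=\pi^*R$ is integral, with equation $h=\prod y_i^{qr_i}$, and $qr_i\geqslant p^2$ for $D_i\subset D_{\rm w}$. We denote by $\sG$ the extension by zero of $\pi^*\overline\sF$ to $Z$.

\begin{lemma}\label{nonlog}
At each point of $R_Z$, the sheaf $\pi^*\overline\sF$ has a spectrum relatively to $(D_{\rm t},R_Z)$. It is the image of the spectrum of $\sF$ by \eqref{identify}. Its elements have residue zero along the components of $D_{\rm t}$ through the point.
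\end{lemma}

\begin{proof}
Lift $\pi$ to $Z\to X_N$ (\ref{rational}) by $u_i=(1+y_i)^{-1}$ and $w_i=y_i^{p^2}$. On the dilatation for $(D_{\rm t},R_Z)$, we have
\[
u_i'/u_i=1-h\theta_i/(1+y_i'),\qquad w_i'/w_i=1+(h\theta_i/y_i)^{p^2}.
\]
Since $p^2(qr_i-1)>qr_i$, the function $(h/y_i)^{p^2}/h$ is regular and vanishes at every point of $R_Z$. So \ref{functorial}(ii) applies, and gives the first two assertions.

Let $z\in R_Z$, and let $J$ index the components of $D_{\rm t}$ through $z$. After extending $k$, we may assume that $z$ is closed. Choose a smooth curve $\Gamma\not\subset R_Z$ through $z$ on which the $x_j$, $j\in J$, vanish. For any units $v_j$ on $\Gamma$, we can map the dilatation for $(\Gamma,\emptyset,R_Z|_\Gamma)$ to that of $Z$ by $1+h\theta_j=v_j'/v_j$. By \ref{functorial}(ii), an element $\omega=h^{-1}(\omega_0+\sum_Jc_j\dl x_j)$ of the spectrum gives the element
\[
h^{-1}\Big(\omega_0|_\Gamma+\sum_Jc_j\dl v_j\Big)
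\]
of the spectrum of $\pi^*\overline\sF|_\Gamma$. The latter spectrum is a finite set independent of the $v_j$. Hence the $c_j$ vanish.
\end{proof}

\begin{proposition}\label{onZ}
We have $SS(j_!\pi^*\sF)\subset\sigma^{-1}(\pi^*L)$ and $CC(j_!\pi^*\sF)=\sigma^!\pi^*\CL(\sF)$.
\end{proposition}

\begin{proof}
We start from the theorem of Deligne and Laumon, as Saito does in (\cite{Sa2} \S3). Let $z\in R_Z$ be a closed point and let $J$ be as above. We call a tangent vector $v$ at $z$ {\it good} if
\begin{itemize}
\item[--] $dx_j(v)=0$ for $j\in J$,
\item[--] $dy_i(v)\neq0$ for the components of $R_Z$ through $z$, and
\item[--] $\omega(v)\ne0$ for every $\omega$ in the spectrum at $z$.
\end{itemize}
By \ref{nonlog}, each $\omega$ is a non-zero linear form on $\bigcap_J\ker dx_j$. So good vectors exist.

Let $\varpi:Z\to\A^{d-1}$ be a smooth map, defined near $z$, which has the $x_j$, $j\in J$, among its components. Assume that the kernel of its tangent map at $z$ is spanned by a good vector. By \ref{bounded}(a), the same holds at the nearby points of $R_Z$. By \ref{functorial}(ii) and \ref{generic}, the restriction of $\sG$ to a fiber of $\varpi$ has, at such a point, a single non-logarithmic slope. This slope is the intersection multiplicity of the fiber with $R_Z$. \'Etale locally, the components of $R_Z$ are sections of $\varpi$, so the sum of the total dimensions on a fiber is the constant $\rk\sF\cdot\sum qr_i$. By (\cite{La1} 2.1.1), $\varpi$ is universally locally acyclic relatively to $\sG$ near $z$. The same is then true of its composition with any smooth function on an open subset of $\A^{d-1}$.

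Let $C\subset\pi^*\T_X$ be the union of $\pi^*L$ and of the lines spanned by $dy_i$ above the divisors $y_i=0$. Suppose that a function $g$ satisfies $\sigma(dg(z))\notin C$. On $\bigcap_J\ker dx_j$, the form $dg(z)$ is non-zero and is proportional to none of the $\omega$ and $dy_i$. So it kills a good vector, and we can take $g$ as a component of $\varpi$. As $\sG$ is lisse outside $R_Z$, \ref{facts}(1) gives
\[
SS(\sG)\subset\sigma^{-1}C .
\]

We next show that $SS(\sG)$ contains no non-zero vector of $\ker\sigma$. Let $\sum_Jc_jdx_j\ne0$ be a vector of this kernel at $z$. Take $\varpi$ as above with $\varpi(z)=0$, and an integer $n\geqslant2$ prime to $p$. The function $g=\sum_Jc_jx_j+\sum_l\varpi_l^n$ is locally acyclic near $z$. Suppose that $dg(z')\in SS(\sG)$ for some $z'$ near $z$. Then $z'\in R_Z$. Since $dg(z')$ kills a good vector and $\sigma(dg(z'))\in C$, we have $\sigma(dg(z'))=0$. Near $z$, this forces $\varpi(z')=0$, and hence $z'=z$. So $z$ is at most an isolated characteristic point of $g$. Since $\sG[d]$ is perverse, \ref{facts}(2) gives $dg(z)\notin SS(\sG)$, as claimed.

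It follows that $\sigma$ is finite on $SS(\sG)$, and maps each of its components onto a component of $C$. These components are the zero section or dominate a component of $R_Z$. So $CC(\sG)$ is determined by \ref{facts}(4), and \ref{nonlog} and \ref{generic} give
\[
\sigma_*CC(\sG)=\pi^*\CL(\sF),\qquad \sigma(SS(\sG))=\pi^*L .
\]

Finally, let $i_J:Z_J\to Z$ run through the intersections of components of $D_{\rm t}$, including $Z$ itself. By what precedes, each $i_J$ satisfies all the hypotheses of \ref{facts}(3). The sheaf $j_!\pi^*\sF$ has a resolution by sums of the $i_{J*}i_J^*\sG$. This gives the bound on its singular support. Moreover $[\ker\sigma]=\sum_J[\T^*_{Z_J}Z]$, so \eqref{convolution} yields
\[
CC(j_!\pi^*\sF)=\sum_JCC(\sG)*[\T^*_{Z_J}Z]=\sigma^!\sigma_*CC(\sG).\qedhere
\]
\end{proof}

\subsection{}\label{proofi}
{\it Proof of {\rm\ref{comparison}(i)}.}
The perverse sheaf $j_!\sF[d]$ is a subobject of $\pi_*j_!\pi^*\sF[d]$, and $\pi_\circ\sigma^{-1}(\pi^*L)=\tau^{-1}L$. We conclude by \ref{onZ}.\hfill$\Box$

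\subsection{}\label{proofii}
{\it Proof of {\rm\ref{comparison}(ii)}.}
By \ref{onZ} and \ref{facts}(6), we have
\begin{equation}\label{twisted}
CC(j_!(\sF\ot\pi_*\Lambda))=\deg\pi\cdot\tau^!\CL(\sF).
\end{equation}
On $U$, we have $\pi_*\Lambda=\bigotimes_ix_i^*\sM$, where $\sM$ is the sheaf on $\Gm$ given by the covering $y^q=w(1+y)$. The substitution $w=v^{q-1}$, $y=v\eta$ turns this equation into $\eta^q-\eta=1/v$. So $\sM$ is special, with slopes $\leqslant1/(q-1)$ at $0$, and $q-1$ kills its monodromy at $\infty$. Consider the sheaf
\[
\sF'=\sF\ot\bigotimes_{D_i\subset D_{\rm w}}(x_i/\lambda^{q-1})^*\sM
\]
on $U\ti\A^1$ (\ref{family}). Since $1/(q-1)<r_i$, the factors other than $\sF$ have spectrum zero relatively to $R$. Hence $\sF'$ is clean and $L(\sF')=L\ti\A^1$.

By (i) and the hypothesis on the dimension, $CC(j_!\sF')$ is the product of a cycle on $\T^*X$ with the zero section of $\T^*\A^1$. By \ref{facts}(3), the restrictions of $j_!\sF'$ to $\lambda=1$ and to $\lambda=0$ have the same characteristic cycle. The first is \eqref{twisted}. The second is $\deg\pi\cdot CC(j_!\sF)$, by \ref{family} and \ref{facts}(5).\hfill$\Box$

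\subsection{}\label{proofiii}
{\it Proof of {\rm\ref{comparison}(iii)}.}
We deform $\sF$ to a sheaf to which (ii) applies. For each non-empty set $J$ of components of $R_0$, write the part of $R_0$ supported on $J$ as $r_Jm_J$, where the divisor $m_J$ has integral coefficients with greatest common divisor $1$. Choose $N\geqslant2$ prime to $p$ such that, for all $J$, $N$ kills the monodromy of $\sW_{r_J}$ at $\infty$ and $Nr_J>1$.

We may assume that each $\sO(D_i)$ is an $N^2$-th power. Indeed, let $\widetilde X$ be the $\Gm^I$-torsor over $X\ti(\mathbb P^1)^I$ of isomorphisms between $\sO(D_i)$ and the pull-back of $\sO(N^2)$ from the $i$-th factor, for all $i$. For any $X$-scheme $C$, the projective bundle formula and the localization sequence identify $\CH_*(C\ti_X\widetilde X)$ with the quotient of $\CH_*(C)$ by the images of the $c_1(\sO(D_i))^2$. So the pull-back is injective on $\CH_d(C)$ when $\dim C\leqslant d+1$. Both sides of \eqref{cc} commute with the smooth pull-back to $\widetilde X$.

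Choose line bundles $\sN_J$ which are $N$-th powers and satisfy $\sN_J^{\ot N}\simeq\sO(m_J)$. Let $X'$ be the total space of $\bigoplus_J\sN_J$, with tautological sections $\lambda_J$ and zero section $i:X\to X'$. Its boundary is the inverse image of $D$. The $x^{m_J}/\lambda_J^N$ are rational functions on $X'$, and we put (\ref{family})
\[
\sF'=\sF\ot\bigotimes_J(x^{m_J}/\lambda_J^N)^*\sW_{r_J}.
\]
Let $n$ be the rank of the second factor. Its ramification is bounded by $R_0+$, and its spectrum is zero along $i(X)$. So, after shrinking $X'$ around $i(X)$, the sheaf $\sF'$ is clean. Its local summands have the same conductors as those of $\sF$. Along $i(X)$ they have the same spectra, repeated $n$ times. In particular, $L(\sF')$ and $L^>(\sF')$ restrict along $i(X)$ to $L$ and $L^>$, and $i$ is transversal for $j_!\sF'$ by (i).

Consider a local summand of $\sF'$ with conductor $R_0$, and a generic point of a stratum contained in $R_0$. Let $J$ be the set of components of $R_0$ through this point. One of them has a coefficient prime to $p$ in $m_J$. By \ref{family}, the residue along it of an element of the spectrum has the form $u\lambda_J^{Nr_J}+u'$. Here $u\neq0$ and $u'$ are algebraic over the field generated by the functions on the stratum of $X$ and the $\lambda_{J'}$, $J'\ne J$. This residue is non-zero, so (ii) applies to the summand (\ref{clean}).

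If the conductor of a local summand differs from $R_0$ at a point, then all its lines at this point belong to $L^>(\sF')$, by \ref{specialization}. Therefore \eqref{cc} holds for $\sF'$, as an equality of cycles, outside $\tau^{-1}L^>(\sF')$.

We now apply \ref{restriction} to $j_!\sF'$ and restrict to $\tau^{-1}(L-L^>)$. The left side is $n\cdot CC(j_!\sF)$, by \ref{family} and \ref{facts}(5). The Gysin maps $i^!$ and $\tau^!$ commute, and \ref{specialization} gives $(-1)^{\dim X'-d}\,i^!\CL(\sF')=n\cdot\CL(\sF)$. So the right side is $n\cdot\tau^!\CL(\sF)$.\hfill$\Box$

\section{The conductor formula}

In this section, we return to the situation of \ref{setting}.

\subsection{}\label{prooftotal}
{\it Proof of Theorem {\rm\ref{total}}.}
By hypothesis, $f_\circ L(\sF)$ is contained in the union of the zero section and of the fiber at $\xi$. Write $f_!\CL(\sF)=\alpha[0]+\beta[\T_{Y,\xi}]$. By the projection formula, $\beta=\deg(\CL(\sF)\cap[\dl t])$. On $Y$, we have $\tau^![0]=[0]+[\T^*_\xi Y]$ and $\tau^![\T_{Y,\xi}]=[\T^*_\xi Y]$. So \ref{comparison}, \ref{facts}(6) and \eqref{commute} give
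\[
CC(\R f_*j_!\sF)=\alpha[0]+(\alpha+\beta)[\T^*_\xi Y].
\]
On the other hand, $CC(\sV^q)=-\rk\sV^q\cdot[0]-(\rk\sV^q+\sw_\xi\sV^q)[\T^*_\xi Y]$. Hence $-\alpha$ and $-\beta$ are the alternating sums of the ranks and of the Swan conductors.\hfill$\Box$

\begin{remark}\label{hu}
In the setting of (\cite{Hu1} 1.2), $f$ is log smooth and $\sF$ is tame above $Y-E$, so \ref{total} applies. A perfect base field and a finite local coefficient ring are handled by extension of scalars and reduction to the residue field. The cycle
\[
CC^*(\sF)=(-1)^d\big(\CL(\sF)-\rk\sF\cdot\CL(\Lambda)\big)
\]
lies above the proper scheme $Q$. So it does not contribute to $\alpha$, and it has the same intersection number with all sections $s$ of $\T_X$. We obtain in $\mathbb Z$, for any rank and any $D$,
\begin{multline*}
\mathrm{dimtot}_\xi\R\Gamma_c(U_{\bar\eta},\sF)-\rk\sF\cdot\mathrm{dimtot}_\xi\R\Gamma_c(U_{\bar\eta},\Lambda)\\
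=(-1)^{d+1}\deg(CC^*(\sF)\cap[s(X)]).
\end{multline*}
\end{remark}

\begin{theorem}\label{general}
Let $\sF$ be a lisse sheaf on $U$ and $r>0$ a rational number. Assume that, \'etale locally near each point of $f^{-1}(\xi)$, it is a direct sum of sheaves $\sF'$, each of one of the following types:
\begin{itemize}
\item[(A)] the ramification of $\sF'$ is bounded by $rQ+$, and $df$ is injective at every point;
\item[(B)] $\sF'$ is isoclinic and clean, and $df^{-1}L(\sF')$ is the zero section;
\item[(C)] $\sF'$ is isoclinic and clean, with conductor $\sum r_iD_i$ such that $r_i>rm_i$ whenever $m_i>0$.
\end{itemize}
Then all the conclusions of {\rm\ref{main}} hold.
\end{theorem}

This implies \ref{main}. Indeed, let $\sF$ be clean and $r$ non-resonant. A pair $(x,\sF')$ which is not critical is of type (B) near $x$. A critical pair with $r<\rho^-$ is of type (C). For a critical pair with $r\geqslant\rho^-$, the map $df_x$ is injective and $r\geqslant\rho^+$, so the pair is of type (A).

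The proof occupies \ref{blowup}--\ref{degree}. Since $f$ is proper, we may shrink $Y$ so that the hypothesis holds on all of $X$. We write $r=a/b$ in lowest terms.

\subsection{}\label{blowup}
For a summand of type (A), the support of $\Sigma_r(\sF')$ is finite over $Q$. Its non-zero points are the non-zero elements of the spectra relatively to $rQ$, multiplied by $t^r$ (\ref{bounded}, \ref{specialization}). For type (B), this support lies in $L(\sF')$. For type (C), it is empty. Hence the inverse image by $df$ of the support of $\Sigma_r(\sF)$ is finite over $Q$. Its fiber at $\xi$ is proper, and so has a finite image in the affine space $\T_{Y,\xi}$. Thus $Z_r$ is proper over $\xi$, and its image is a finite set $\Delta$ of closed points. The set $\Delta$ and the cycles in \eqref{mainformula} are invariant under $\mu_b(k)$.

Consider the finitely many divisors $R$ whose coefficient on each $D_i$ is a slope of $M_i$. Subdivide the cone complex of $(X,D)$ by the hyperplanes $R=rQ$, and take a regular refinement (\cite{KKMS} Ch.~I and II). We get a proper log \'etale modification $\nu:X^\sharp\to X$, which is an isomorphism over $U$, such that $X^\sharp$ is smooth with a simple normal crossing boundary. At each point of $X^\sharp$, each $\nu^*R$ is either $\leqslant r\nu^*Q$ or $\geqslant r\nu^*Q$.

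We have $\T_{X^\sharp}=\nu^*\T_X$, so the three types are preserved by \ref{functorial}. Let $\Sigma^\sharp_r$ be the cycle \eqref{defsigma} on $X^\sharp$, and consider its components above exceptional divisors. Those coming from type (A) are contracted in $\T_X$, as the spectra are finite over $Q$. Those coming from type (B) map into $L(\sF')$. Type (C) gives none. Hence
\begin{equation}\label{birational}
(f\nu)_!\Sigma_r^\sharp=f_!\Sigma_r(\sF)
\end{equation}
outside the zero section, and the set $Z_r$ for $X^\sharp$ is the inverse image of that for $X$.

\subsection{}\label{kernel}
Let $S=\Gm^2$, with coordinates $\lambda_1,\lambda_2$. We put $n=\rk\sW_r$ (\ref{special}) and
\[
\sW=(t/\lambda_1)^*\sW_r\ot(t/\lambda_2)^*\sW_r\ \text{ on }(Y-E)\ti S,\qquad
\sG=\sF\ot\sW\ \text{ on }U\ti S.
\]
We write the vectors of $\T_{X^\sharp\ti S}$, and those of $\T_{Y\ti S}$, as $\eta+\beta_1\dl\lambda_1+\beta_2\dl\lambda_2$. Define a map
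\[
\Phi:\T_{X^\sharp}\ti\Gm^3\to\{\beta_1\ne0\}\subset\T_{X^\sharp\ti S}
\]
by sending $(\omega,\gamma_1,\gamma_2,\alpha)$ to the vector
\[
\alpha\Big(\omega+\sum_{l=1,2}\gamma_l^a(\dl t-\dl\lambda_l)\Big)\quad\text{at }(\lambda_1,\lambda_2)=(\gamma_1^b,\gamma_2^b).
\]
It is finite, since $\alpha$ and $\omega$ are recovered from the image and from $\gamma_1,\gamma_2$. The same formula defines a map for $Y$, which we also denote by $\Phi$. The square formed by these two maps and $d(f\nu)$ is Cartesian.

\begin{lemma}\label{twist}
The sheaf $\sG$ is clean on $X^\sharp\ti S$. It satisfies the hypothesis of {\rm\ref{comparison}(iii)} for the pull-back $R_0$ of $rQ$, and $\beta_1=0$ on $L^>(\sG)$. On $\{\beta_1\ne0\}$, we have
\[
\CL(\sG)=(-1)^d\,c\cdot\Phi_*\big((\Sigma^\sharp_r+\Sigma^0)\ti\Gm^3\big),\qquad c=r(n/b)^2,
\]
where $\Sigma^0$ is an effective cycle on the zero section, above which $d(f\nu)$ is injective.
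\end{lemma}

\begin{proof}
Let $x$ be a point of $X^\sharp$ and $\sF'$ a summand near $x$. A summand of type (B) with conductor $\leqslant R_0$ is of type (A). So there are two cases.

In the first case, $\sF'$ is of type (A). Outside $Q$, the sheaf $\sF'\ot\sW$ is tame. Above $Q$, let $\{t^{-r}\omega\}$ be the spectrum of $\sF'$ relatively to $R_0$. By \ref{functorial} and \ref{special}, the spectrum of $\sF'\ot\sW$ consists of the forms
\[
t^{-r}\Big(\omega+\sum_l\gamma_l^a(\dl t-\dl\lambda_l)\Big),\qquad\gamma_l^b=\lambda_l,
\]
where each of the $b^2$ solutions $(\gamma_1,\gamma_2)$, counted with multiplicity, has weight $(n/b)^2$. These forms are non-zero. So $\sF'\ot\sW$ is isoclinic and clean with conductor $R_0$.

In the second case, $\sF'$ is isoclinic and clean, and its conductor $R\geqslant R_0$ differs from $R_0$ at $x$. The spectrum of $\sW$ above $x$ relatively to $R$ is zero. So $\sF'\ot\sW$ is isoclinic and clean near $x\ti S$, with conductor $R$, and $\beta_1=0$ on its spectrum above $x$.

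Applying this at the generic points of the boundary gives the formula. The cycle $\Sigma^0$ accounts for the slopes $<rm_i$, which occur only in types (A) and (B).
\end{proof}

\subsection{}\label{detect}
Let $\Theta\subset\T_{Y\ti S}$ be the open subset where $\beta_1\ne0$ and $\eta+(\beta_1+\beta_2)\dl t\ne0$. Then $\Phi(\zeta,\gamma_1,\gamma_2,\alpha)$ lies in $\Theta$ if and only if $\zeta\ne0$. Let $\zeta$ be a closed point of $\T_{Y,\xi}-\{0\}$ and $\bar\zeta$ its closure. We put
\[
A_\zeta=\tau^!\Phi_*([\bar\zeta]\ti\Gm^3),
\]
and we extend the map $\zeta\mapsto A_\zeta$ linearly to a map $A$ on zero-cycles. Only finitely many $\zeta$ will occur, and we shrink $Y$ so that their closures are finite over $E$, disjoint, and disjoint from the zero section.

Above $E$, the map $\tau$ is a line bundle projection onto the hyperplane where the residue vanishes. The pull-back of this hyperplane by $\Phi$ has the equation
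\[
\res\zeta+\gamma_1^a+\gamma_2^a=0 .
\]
For every value of $\res\zeta$, this is a non-empty curve in $\Gm^2$. So $A_\zeta$ is a non-zero effective cycle of dimension $d'+2=\dim Y\ti S$. Its support is $\tau^{-1}\Phi(\bar\zeta\ti\Gm^3)$.

A vector in the image of $\Phi$ determines $\gamma_1$ up to $\mu_b(k)$, and then determines $\alpha$ and $\zeta$. Hence $A_\zeta$ depends only on the $\mu_b(k)$-orbit of $\zeta$, and distinct orbits give disjoint supports. In particular, {\it $A$ is injective on $\mu_b(k)$-invariant zero-cycles}.

\subsection{}
{\it Proof of {\rm\ref{general}(i)} and {\rm(ii)}.}
Let $g=f\ti\mathrm{id}_S$ and $\sK=\R g_*j_!\sG$. The complex $\sK$ is also the direct image from $X^\sharp\ti S$. We apply \ref{comparison}(i) and (iii) there, and then \ref{facts}(6). By \ref{twist}, \eqref{commute} and \eqref{birational}, we obtain on $\tau^{-1}\Theta$
\begin{equation}\label{up}
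SS(\sK)\subset\bigcup_{\zeta\in\Delta}|A_\zeta|,\qquad CC(\sK)=(-1)^dc\cdot A(f_!\Sigma_r(\sF)).
\end{equation}
The second relation holds a priori in the Chow group of $\bigcup_\Delta|A_\zeta|$. It is an equality of cycles because this set has dimension $d'+2$.

The cohomology sheaves of $\sK$ are the $\sK^q=j_!(\sV^q\ot\sW)$. Each $\sK^q[d'+2]$ is perverse, so these are also the perverse cohomology sheaves of $\sK$. By the slope decomposition at $\xi$, the sheaf $\sV^q$ satisfies the hypothesis of \ref{general} for the identity of $Y$, with summands of types (A) and (C). After shrinking $Y$, we may thus apply \eqref{up} to it, and we find on $\tau^{-1}\Theta$
\begin{equation}\label{down}
CC(\sK^q)=(-1)^{d'}c\cdot A(\Sigma_r(\sV^q)).
\end{equation}
Comparing the alternating sum of \eqref{down} with \eqref{up}, we get (i) by \ref{detect}. Since $SS(\sK^q)\subset SS(\sK)$, we also get (ii).\hfill$\Box$

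\subsection{}\label{degree}
{\it Proof of {\rm\ref{general}(iii)}.}
By (ii), we may assume that $\zeta\in\Delta$. Choose a closed point $v$ of $|A_\zeta|$ above a point $z$ of $E\ti S$ whose image in $E$ is general. Choose a function $h$ near $z$ with $dh(z)=v$, such that $dh$ meets $\bigcup_\Delta|A_{\zeta'}|$ only at $v$. To find $h$, add a general combination of the monomials of degrees $2$ and $3$ in local coordinates to a linear function. The differentials of these monomials span the cotangent space away from $z$, so a count of dimensions applies. After shrinking the domain of $h$, the section $dh$ takes its values in $\tau^{-1}\Theta$.

By \ref{comparison}(i) and \ref{facts}(6), the singular support of $j_!\sG$ on $X\ti S$ lies in the inverse image by $\tau$ of the image of $L(\sG)$ in $\T_{X\ti S}$. So, by \ref{twist} and \ref{blowup}, the characteristic points of $h\circ g$ lie above $z$. They come from points of the closure of $Z_r$ above the $\mu_b(k)$-orbit of $\bar\zeta$. By hypothesis and the choice of $z$, there are finitely many of them.

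The sheaf $j_!\sG[d+2]$ is perverse, and the vanishing cycle functor shifted by $-1$ is exact for the perverse $t$-structure (\cite{Il} 4.6). Hence the shifted vanishing cycles of $j_!\sG[d+2]$ for $h\circ g$, having finite support, are concentrated in degree $0$. By proper base change, so are those of $\sK[d+2]$ for $h$. By exactness again, the vanishing cycles of $\sK^q$ at $z$ are zero for $q\ne d-d'$. For such $q$, \ref{facts}(2) gives $v\notin SS(\sK^q)$, and we conclude by \eqref{down}.\hfill$\Box$

\begin{corollary}\label{top}
Assume that $df$ is injective at every point of $Q$. Let $\sF$ be a lisse sheaf on $U$ which is tame along the components of $D$ not contained in $Q$, and whose monodromy group has a normal $p$-Sylow subgroup. Let $r$ be the greatest of the numbers $\rho/m_i$, where $m_i>0$ and $\rho$ is a slope of $M_i$. If $r>0$, the conclusions of {\rm\ref{main}} hold for $r$, whether or not $\sF$ is clean.
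\end{corollary}

\begin{proof}
By \ref{bounded}(b), the sheaf is of type (A).
\end{proof}

For such a sheaf on a semi-stable pair, this computes the part of the virtual cohomology whose slope is equal to Leal's bound.

\section{Resonant slopes}

\begin{corollary}\label{interval}
Keep the assumptions of {\rm\ref{total}}, and let $n_\rho$ be the alternating sum of the multiplicities of the slope $\rho\geqslant0$ in the $\sV^q$. Let $r>0$ be rational and not resonant. For a general $\lambda\in k^\ti$, the sheaf $\sF_\lambda=\sF\ot(t/\lambda)^*\sW_r$ is isoclinic and clean on $X^\sharp$ {\rm(\ref{blowup})}, and
\[
\sum_\rho n_\rho\max(\rho,r)=-\frac1{\rk\sW_r}\deg\big(\CL(\sF_\lambda)\cap[\dl t]\big).
\]
\end{corollary}

\begin{proof}
Choose $\lambda$ so that no value of $-\lambda^r\dl t$ belongs to $\Delta$. In the first case of the proof of \ref{twist}, the spectrum of $\sF_\lambda$ consists of the forms $t^{-r}(\omega+\lambda^r\dl t)$, which are then non-zero. The second case is unchanged. So $\sF_\lambda$ satisfies the hypotheses of \ref{total} on $X^\sharp$. By \ref{main}(ii), the twist turns the part of slope $\rho$ of $\sV^q$ into a representation of slope $\max(\rho,r)$, even for $\rho=r$.
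\end{proof}

The left side is a piecewise linear function of $r$ with derivative $\sum_{\rho<r}n_\rho$. Together with the rank and the Swan conductor (\ref{prooftotal}), it gives the number and the sum of the slopes in each maximal interval of resonance. Here the slope $0$ is counted with the interval adjacent to it, if there is one. The following example shows that the individual slopes in such an interval are not determined.

\begin{proposition}\label{example}
For every $p$, there exist a log smooth relative curve $f:X\to Y=\A^1$ and two sheaves $\sF_0$, $\sF_1$ of rank $1$ satisfying the assumptions of {\rm\ref{total}}, with the following properties. They have the same conductor and the same spectrum at every point of $X$, but the slope $2p+1$ has different multiplicities in their cohomologies.
\end{proposition}

\begin{proof}
Put $z=1/t$ and $m=2p-1$. For $\epsilon\in\{0,1\}$, let $\sF_\epsilon=\sL_\psi(\phi_\epsilon)$ on $U=\Gm^2$, where
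\[
\phi_\epsilon(x,z)=x^pz^{m+2}+(x^{2p+1}+x)z^m+\epsilon\,x^{p+1}z^{m+1}.
\]
The convex hull $\Pi$ of the origin and the exponents has the vertices $0$, $(1,m)$, $(p,m+2)$ and $(2p+1,m)$. The point $(p+1,m+1)$ is interior to it. Each of the two edges not containing $0$ carries two monomials, whose exponents are independent modulo $p$. So $\phi_\epsilon$ is non-degenerate with respect to $\Pi$.

Let $X$ be a smooth toric compactification of $U$ over $\A^1_t$ whose fan is compatible with $\Pi$, and let $R$ be the polar divisor of $\phi_\epsilon$. On the dilatation of thickening $R$, the function $\mathrm{pr}_1^*\phi_\epsilon-\mathrm{pr}_2^*\phi_\epsilon$ is regular. It restricts to the linear form $d\phi_\epsilon$ on the fibers above $R$. This form does not depend on $\epsilon$, and it is non-zero by non-degeneracy. Along $x=0$ the sheaves are tame, and along $x=\infty$ the form is proportional to $\dl x+m\dl z$. So the assumptions of \ref{total} hold.

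The cohomology of $\sF_\epsilon$ is concentrated in degree $1$. Up to a constant sheaf of rank $1$, it is the lisse sheaf $\sV_\epsilon$ of rank $2p$ on $\Gm$ with stalks $\mathrm H^1_c(\A^1,\sL_\psi(\phi_\epsilon(\cdot,z)))$. Let $\rho_1,\dots,\rho_{2p}$ be its slopes at $t=0$. For a general $\gamma\in k$, the sheaf $\sL_\psi(-\phi_\epsilon(\gamma,z))$ is unramified at $z=0$. At $t=0$, it has slope $m+2$ and a general refined Swan conductor. So twisting $\sV_\epsilon$ by it increases the sum of the Swan conductors by
\[
\delta_\epsilon=\sum_l\max(0,m+2-\rho_l).
\]

This twist amounts to replacing $\phi_\epsilon$ by $\phi'_\epsilon=\phi_\epsilon(x+\gamma,z)-\phi_\epsilon(\gamma,z)$. Both polynomials vanish for $x=0$. By the Grothendieck--Ogg--Shafarevich formula, the two sums of Swan conductors are therefore $\chi_c(\Gm^2,\sL_\psi(\phi_\epsilon))$ and $\chi_c(\Gm^2,\sL_\psi(\phi'_\epsilon))$. For a non-degenerate polynomial, this Euler characteristic is twice the area of the polygon (\cite{DL} 1.3).

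The coefficient of $x$ in $\phi'_\epsilon$ is $(\gamma^{2p}+1)z^m+\epsilon\gamma^pz^{m+1}$. So the polygon of $\phi'_\epsilon$ has the vertices $0$, $(1,m+\epsilon)$, $(p,m+2)$ and $(2p+1,m)$, and $\phi'_\epsilon$ is non-degenerate for the same reason as $\phi_\epsilon$. Twice its area is $2p(m+2)+\epsilon p$, while twice the area of $\Pi$ is $2p(m+2)$. Hence $\delta_\epsilon=\epsilon p$.

For $\epsilon=0$, all the $\rho_l$ are $\geqslant m+2$ and their sum is $\leqslant2p(m+2)$. So all are equal to $m+2=2p+1$. For $\epsilon=1$, at least one of them is smaller.
\end{proof}

\end{document}
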